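\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}

\title{Optimal Densification is Resampling:\\ A Short Proof of the Variance Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Densification produces $k$ minwise hashes from a single permutation. The main theorem of \citet{S17} gives the collision probability and the exact variance of optimal densification, and shows that this variance tends to zero. Its proof sorts pairs of hashes into four kinds and computes a moment for each. We give a proof with no cases. The non-empty bins hold a sample of the data, and the empty bins resample it. Each stage multiplies the expectation of $x(1-x)$, where $x$ is the fraction of matches, by one factor, and the variance formula follows by multiplying the two. The same picture yields the comparison with earlier schemes and the optimality theorem by convexity. We make explicit the independence assumptions used in the original proofs, and show by examples that they cannot be dropped.
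\end{abstract}

\section{Introduction and Motivation}

Large collections of sparse binary vectors, or sets, are commonly compared through short sketches. Minwise hashing \citep{B97} records the smallest element of $\pi(S)$ for a random permutation $\pi$. Two sets receive the same value with probability equal to their Jaccard similarity,
\[
R=\frac{|S_1\cap S_2|}{|S_1\cup S_2|}.
\]

\noindent{\bf Densified One Permutation Hashing:} \citet{LOZ12} obtain $k$ values at once by cutting the range of $\pi$ into $k$ bins. Some bins are empty, and densification fills them by copying. \citet{SL14a,SL14b} copy from a neighboring non-empty bin. \citet{S17} copies from a random one and determines the resulting variance. Later schemes lower the variance further by changing the copying rule \citep{M19} or by hashing again inside the chosen bin \citep{LLZ19,LL21}.

\medskip\noindent{\bf Current Proofs Classify Pairs of Bins:} The proof in \citet{S17} follows \citet{SL14b}. It splits each collision indicator into an empty and a non-empty part, expands the square of the estimator into four sums, evaluates them separately and recombines them. The most economical version we know, given by \citet{LL21} for the re-randomized schemes, keeps this expansion and evaluates two of the sums together.

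\medskip\noindent{\bf Related Ideas:} That a densified hash collides exactly when the bin it copies does is the observation of \citet{SL14a}. The mean and variance of the estimator before densification, and the view of it as sampling without replacement, are due to \citet{LOZ12}. We reprove what we need of both. \citet{DKT17} analyze a different sketch as a mixture of sampling with and without replacement. Closest to our resampling step is a privacy analysis by \citet{LL23}, which uses the binomial law of the number of copies of one bin, for two sets differing in one element. Our tools are classical: the bootstrap \citep{E79}, the decay of $x(1-x)$ under sampling from population genetics \citep{W31}, and the billiard argument of \citet{B63}.

\medskip\noindent{\bf Our Contributions:} We prove all three assertions of the main theorem (Theorem~\ref{thm:main}) by conditioning on the permutation. The non-empty bins then contribute a constant, and the empty bins are uncorrelated coin flips, so there are no cross terms to compute. The two accompanying theorems (Theorems~\ref{thm:order} and~\ref{thm:opt}) reduce to the fact that a coin with a random bias is noisier than one with a fixed bias. In particular, the variance formulas for the older schemes, which the original comparison imports, are not needed. As a by-product, the limit sharpens to the bound $2R(1-R)/k$ for all sets. No result from the hashing literature is assumed.

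\section{Important Notations and Concepts}

Write $[k]=\{1,\dots,k\}$. Fix non-empty sets $S_1,S_2\subseteq\Omega=[D]$, and put
\[
U=S_1\cup S_2,\quad I=S_1\cap S_2,\quad f=|U|,\quad a=|I|,\quad R=\frac af,\quad \bar R=\frac{a-1}{f-1}.
\]
We take $f\ge2$ so that $\bar R$ is defined. (If $f=1$, the sets are equal and all hashes collide.) For a scheme $H=(H_1,\dots,H_k)$, we write $\Var(H)$ for the variance of
\[
\hat R=\frac1k\sum_{i=1}^k\mathbf 1\{H_i(S_1)=H_i(S_2)\}.
\]
We compute variances through the identity, valid for any bounded $X$ with mean $\mu$,
\begin{equation}\label{eq:id}
\E[X(1-X)]=\mu(1-\mu)-\Var(X).
\end{equation}

\section{Background: Minwise Hashing via Densification}

\subsection{2-Universal Hashing}

As in \citet{S17}, a random function into $[k]$ is called 2-universal if its values at any two distinct arguments are independent and uniform.

\subsection{One Permutation Hashing and Empty Bins}

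Let $k$ divide $D$, cut $\Omega$ into $k$ equal intervals called bins, and let $\pi$ be a uniform permutation of $\Omega$. A bin is \emph{non-empty} if it meets $\pi(U)$, and \emph{empty} otherwise. Let $T$ be the set of non-empty bins, $m=|T|$ and $N=k-m$. Thus $N$ is the quantity $N_{emp}$ of \citet{S17}.

The \emph{leader} of a non-empty bin is the element of $U$ with the smallest image in that bin. The bin is \emph{matched} if its leader lies in $I$. Let $\rho$ be the fraction of the non-empty bins that are matched. This is the estimator of \citet{LOZ12}.

\subsection{Densification}

A \emph{scheme} gives each bin $i$ a probe sequence $i,g(i,1),g(i,2),\dots$ that almost surely visits every bin, where $g$ is independent of $\pi$. To compute $H_i(S)$, find the first bin of this sequence that meets $\pi(S)$, and return the smallest element of $\pi(S)$ in it. The \emph{donor} of $i$ is the first bin of its sequence that lies in $T$. A non-empty bin is its own donor.

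The scheme $h$ of \citet{SL14a} probes $i,i+1,i+2,\dots$ modulo $k$. In the scheme $h^+$ of \citet{SL14b}, each bin chooses between this direction and the opposite one by an independent fair bit. Optimal densification $h^*$ probes at random, so that:
\begin{quote}
(P)\quad For each fixed non-empty $T\subseteq[k]$, the donors of the bins outside $T$ are uniform on $T$ and pairwise independent.
\end{quote}
This holds when $g$ is fully random. It also holds when $g(i,t)=g_t(i)$ for independent 2-universal functions $g_1,g_2,\dots$. In both cases, any two bins draw independent sequences of independent uniform probes, whose first entries in $T$ are independent and uniform.

\section{Issues with the Current Statements}

Two hypotheses need care. First, \citet{S17} asks only that $g$ be 2-universal on $[k]\times\mathbb N$, while the proof there uses (P), which it attributes to 2-universality. Second, the optimality theorem there is stated for independent reassignments. Its proof uses that two empty bins share a donor with probability at least $1/m$, which holds when the independent donors have a common distribution. Under the weaker readings, the statements are false.

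\begin{theorem}\label{thm:counter}
Let $S_1=\{x\}$, $S_2=\{x,y\}$ and $D=k$.
\begin{enumerate}
\item[(a)] For each prime $k$ there is a scheme whose probe function $g:[k]\times\mathbb N\to[k]$ is 2-universal, such that the variance tends to $1/12$ as $k\to\infty$.
\item[(b)] For $k=4$ there is a scheme with independent reassignments and variance $0$, whereas $\Var(h^*)=1/32$.
\end{enumerate}
\end{theorem}

We therefore state the results with the hypotheses that the original proofs use. Theorem~\ref{thm:counter} plays no part in proving them.

\section{Optimal Densification}

\subsection{Intuition: Sampling, Then Resampling}

The fraction of matches passes through two stages,
\[
R\ \xrightarrow{\ \text{sample $m$ leaders}\ }\ \rho\ \xrightarrow{\ \text{add $N$ random copies}\ }\ \hat R .
\]
With fully random probes, the whole distribution is easy to describe. Given $m$, the count $m\rho$ is hypergeometric, and given $\pi$,
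\[
k\hat R=m\rho+\operatorname{Binomial}(N,\rho).
\]
Each stage preserves the mean of the fraction $x$ and multiplies the mean of $x(1-x)$ by a factor. By \eqref{eq:id}, the variance is the amount lost.

\subsection{Analysis and Optimality}

The next three theorems are numbered as in \citet{S17}.\footnote{We correct two misprints there: the denominator of the collision probability is the size of the union, and the loop in Algorithm~1 continues while the probed bin is empty. The quantity $\bar R$ is written $\tilde R$ in that paper's appendix.} All proofs are in Appendix~\ref{app}.

\begin{theorem}[Main theorem]\label{thm:main}
Under {\rm(P)}, for every $i\in[k]$,
\begin{align}
\Pr\big(h_i^*(S_1)=h_i^*(S_2)\big)&=R,\label{eq:lsh}\\
\Var(h^*)&=\frac Rk+A\frac R{k^2}+B\frac{R\bar R}{k^2}-R^2,\label{eq:var}\\
\lim_{k\to\infty}\Var(h^*)&=0,\label{eq:lim}
\end{align}
where
\[
A=\E\Big[2N+\frac{N(N-1)}m\Big],\qquad
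B=\E\Big[m(m-1)+2N(m-1)+\frac{N(N-1)(m-1)}m\Big].
\]
\end{theorem}

In the limit, the sets are fixed and $D$ is any multiple of $k$. The original proof takes $D=k$. We obtain \eqref{eq:var} in the following form, which displays the two stages:
\begin{equation}\label{eq:prod}
\Var(h^*)=R(1-R)-R(1-\bar R)\,\E\Big[\Big(1-\frac1m\Big)\Big(1-\frac N{k^2}\Big)\Big].
\end{equation}

In the older schemes, the empty bins also behave like $N$ coin flips. However, their common bias fluctuates around $\rho$, and this can only add variance.

\begin{theorem}\label{thm:order}
$\Var(h^*)\le\Var(h^+)\le\Var(h)$.
\end{theorem}

\begin{theorem}\label{thm:opt}
Let $H$ be a scheme in which, for each fixed $T$, the donors of the empty bins are pairwise independent with a common distribution, which may depend on $T$. Then $\Var(h^*)\le\Var(H)$.
\end{theorem}

Finally, each stage contributes at most the variance $R(1-R)/k$ of $k$ independent minwise hashes.

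\begin{corollary}\label{cor}
For all $S_1,S_2$ and $k$, we have $\Var(h^*)\le 2R(1-R)/k$. Moreover, $\Var(h^*)\le\Var(H)+R(1-R)/k$ for every scheme $H$, with no assumption on its donors.
\end{corollary}

\section{Evaluations}

The formulas can be checked by hand for $D=k=4$, $S_1=\{x\}$ and $S_2=\{x,y\}$. Here $m=N=2$, $R=\rho=1/2$, $\bar R=0$ and $\hat R=(1+Y)/4$, where $Y$ counts the collisions at empty bins.
\begin{center}
\begin{tabular}{|c|c|c|}\hline
Scheme & Law of $Y$ & Variance\\\hline
$h$ & uniform on $\{0,1,2\}$ & $1/24$\\
$h^+$ & $\operatorname{Binomial}(2,1/2)$ & $1/32$\\
$h^*$ & $\operatorname{Binomial}(2,1/2)$ & $1/32$\\\hline
\end{tabular}
\end{center}
Equation~\eqref{eq:var}, with $A=5$, gives $\frac18+\frac5{32}-\frac14=\frac1{32}$. Equation~\eqref{eq:prod} gives $\frac14-\frac12\cdot\frac12\cdot\frac78=\frac1{32}$.

\appendix
\section{Proofs}\label{app}

\subsection{The Main Theorem}

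\begin{proof}[Proof of Theorem~\ref{thm:main}]
In any scheme, \emph{hash $i$ collides exactly when its donor is matched}. Indeed, let $x\in U$ be the donor's leader. The bins probed earlier are empty, so each of $S_1,S_2$ returns $\pi(x)$ if and only if it contains $x$.

\smallskip\noindent\emph{Sampling.} Fix $\pi(U)$ and $g$. This fixes the donors and the positions of the leaders, while $\pi:U\to\pi(U)$ remains a uniform bijection. So the leaders are $m$ draws from $U$ without replacement. Each lies in $I$ with probability $R$, which proves \eqref{eq:lsh} for every scheme. Also, $m^2\rho(1-\rho)$ counts the ordered pairs of leaders with the first in $I$ and the second not. Each of the $m(m-1)$ pairs qualifies with probability $R(1-\bar R)$, so
\begin{equation}\label{eq:one}
\E[\rho(1-\rho)\mid m]=\Big(1-\frac1m\Big)R(1-\bar R).
\end{equation}

\noindent\emph{Resampling.} Now fix $\pi$ instead. By (P), $k\hat R$ is the constant $m\rho$ plus $N$ pairwise independent Bernoulli$(\rho)$ variables. So $\hat R$ has mean $\rho$ and variance $N\rho(1-\rho)/k^2$, and \eqref{eq:id} gives
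\begin{equation}\label{eq:two}
\E[\hat R(1-\hat R)\mid\pi]=\Big(1-\frac N{k^2}\Big)\rho(1-\rho).
\end{equation}

Since $\Var(h^*)=R(1-R)-\E[\hat R(1-\hat R)]$, equations \eqref{eq:one} and \eqref{eq:two} give \eqref{eq:prod}. This is \eqref{eq:var}, because $k^2-N=m^2+2mN+N(N-1)$ shows that $B=\E[(1-1/m)(k^2-N)]$ and $A=k^2-k-B$.

\smallskip\noindent\emph{Limit.} We have $\rho=R$ unless two elements of $U$ share a bin, which has probability at most $\binom f2/k$. By the law of total variance,
\begin{equation}\label{eq:total}
\Var(h^*)=\Var(\rho)+\frac{\E[N\rho(1-\rho)]}{k^2}\le\frac1k\binom f2+\frac1{4k},
\end{equation}
which proves \eqref{eq:lim}.
\end{proof}

\subsection{Comparison and Optimality}

For any scheme, write $k\hat R=m\rho+Y$, where $Y$ counts the collisions at empty bins. The leaders are exchangeable. Hence, given $\pi(U)$, $g$ and $\rho$, each bin of $T$ is matched with probability $\rho$, and so
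\begin{equation}\label{eq:mean}
\E[Y\mid m,\rho]=N\rho.
\end{equation}

\begin{lemma}\label{lem}
Suppose that, conditionally on some information that determines $m$, $\rho$ and a number $\theta$, the count $Y$ of a scheme $H$ is a sum of $N$ pairwise independent Bernoulli$(\theta)$ variables. Then
\[
\Var(H)=\Var(h^*)+\frac{\E[N(N-1)(\theta-\rho)^2]}{k^2}.
\]
\end{lemma}

\begin{proof}
All schemes are unbiased. By \eqref{eq:mean}, only the last term of
\[
(k\hat R)^2=(m\rho)^2+(2m\rho+1)Y+Y(Y-1)
\]
has an expectation that depends on the scheme. This expectation is $\E[N(N-1)\theta^2]$ for $H$ and $\E[N(N-1)\rho^2]$ for $h^*$. When $N>0$, equation \eqref{eq:mean} forces $\E[\theta\mid m,\rho]=\rho$, so the difference is $\E[N(N-1)(\theta-\rho)^2]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
Fix $m$ and $\rho$. Permuting the bins as rigid blocks preserves the law of $\pi$, so all arrangements of the $m\rho$ matched, $m(1-\rho)$ unmatched and $N$ empty bins are equally likely. We may therefore generate the arrangement by dropping that many points of each kind independently and uniformly on a circle of length one, and reading them clockwise from a fixed origin. For $h^+$, each point also carries an independent fair direction bit.

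Condition on the $m$ non-empty points. Let $\theta_r$ be the measure of the set of positions from which the next non-empty point clockwise is matched. Define $\theta_\ell$ in the same way counterclockwise. The $N$ empty points now collide independently, with probability $\theta_r$ under $h$ and $(\theta_r+\theta_\ell)/2$ under $h^+$. By reflection, $\theta_r$ and $\theta_\ell$ have the same law given $m$ and $\rho$. Convexity gives
\[
0\le\E\Big[\Big(\frac{\theta_r+\theta_\ell}2-\rho\Big)^2\,\Big|\,m,\rho\Big]\le\E\big[(\theta_r-\rho)^2\mid m,\rho\big],
\]
and Lemma~\ref{lem} gives both inequalities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
Condition on $\pi$, let $\theta$ be the mass that the common donor distribution puts on the matched bins, and apply Lemma~\ref{lem}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The resampling term $\E[N\rho(1-\rho)]/k^2$ in \eqref{eq:total} is at most $R(1-R)/k$, by $N\le k$ and \eqref{eq:id}. By \eqref{eq:mean}, every scheme has $\E[\hat R\mid m,\rho]=\rho$, so $\Var(H)\ge\Var(\rho)$. This proves the second claim.

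For the first, let $n_j$ be the number of elements of $\pi(U)$ in bin $j$. Cauchy--Schwarz gives $f/m\le\sum_jn_j^2/f$. Two distinct elements share a bin with probability at most $1/k$, so $\E[f/m]\le1+(f-1)/k$. By \eqref{eq:id}, \eqref{eq:one} and $1-\bar R=(1-R)f/(f-1)$,
\[
\Var(\rho)=R(1-R)\,\frac{\E[f/m]-1}{f-1}\le\frac{R(1-R)}k.\qedhere
\]
\end{proof}

\subsection{The Two Examples}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Since $D=k$, bins are single positions. Hash $i$ collides exactly when its probe sequence reaches $\pi(x)$ before $\pi(y)$.

(a) Identify the bins with $\mathbb F_k$. Write $t=bk+s+1$ with $b\ge0$ and $0\le s<k$, and set
\[
g(i,t)=\alpha_b\,i+\beta_b\,s+\gamma_b,
\]
with all coefficients independent and uniform in $\mathbb F_k$. Any two distinct vectors $(i,s,1)$ are linearly independent, so $g$ is 2-universal. Almost surely some $\beta_b$ is nonzero, and then every sequence visits every bin.

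With probability tending to one, $\alpha_0\beta_0\ne0$. On this event, the walks $s\mapsto g(i,s+1)$ all move in steps of $\beta_0$, and exactly one starts at each point of $\mathbb F_k$. Write $\pi(x)-\pi(y)=L\beta_0$, so that $L$ is uniform on $[k-1]$. Exactly $L$ of the walks reach $\pi(x)$ before $\pi(y)$. Only the two non-empty bins ignore their walks, so $|k\hat R-L|\le2$. Thus the bounded variable $\hat R$ converges in law to a uniform variable on $[0,1]$, and its variance tends to $1/12$.

(b) Number the bins $0,1,2,3$, and let bin $i$ probe $i,\,i\oplus1,\,i\oplus2,\,i\oplus3$, where $\oplus$ is bitwise exclusive or. These sequences are deterministic, hence independent. Translation by $\pi(x)\oplus\pi(y)$ commutes with the probing rule, swaps the two non-empty bins and swaps the two empty bins. So the empty bins have different donors, and $\hat R=1/2$ always. On the other hand, the equality in \eqref{eq:total}, with $N=2$ and $\rho=1/2$, gives $\Var(h^*)=1/32$.
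\end{proof}

\end{document}
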